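\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{exa}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\one}{{\mathbf{1}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{{\mathcal{H}}}

\title[Petrie Symmetric Functions and Power Sums]{Signed Multiplicities in Products of Petrie Symmetric Functions with Several Power Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{05E05, 05A17, 20C30}
\keywords{Petrie symmetric functions, power sums, signed multiplicity free, sign partitions, abacus}

\begin{abstract}
Let $G(k,m)$ be the sum of all monomials of degree $m$ whose exponents are less than $k$. Cheng, Chou, Eu, Fu and Yao determined when all Schur coefficients of $G(k,m)\cdot p_n$ lie in $\{-1,0,1\}$. We treat $G(k,m)\cdot p_{\nu}$ for an arbitrary partition $\nu$. For $k\ge 3$ we give an explicit arithmetic criterion, which is sufficient for every $m$ and necessary for every $m\ge 3|\nu|+4k$. Apart from five families with two parts, it says that the distance from each part of $\nu$ to $k\ZZ$ exceeds the sum of the later parts, and that $m$ avoids an explicit set of residues modulo $k$. For a single power sum we also find the largest absolute value of a coefficient.
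\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries and background}
Let $\nu=(\nu_1,\dots,\nu_{\ell})$ be a partition. We write $N=|\nu|$ for its size and $N_i=\nu_{i+1}+\cdots+\nu_{\ell}$ for $0\le i\le\ell$. By $S\subseteq\nu$ we mean a set of parts of $\nu$, where equal parts are told apart by their indices. The sum of these parts is $|S|$ and their number is $\#S$. Intervals $[x,y]$ consist of integers, and $\chi(C)$ is the truth value, $1$ or $0$, of a statement $C$. For symmetric functions we use the notation of \cite{Mac}; in particular $p_{\nu}=p_{\nu_1}\cdots p_{\nu_{\ell}}$. A symmetric function is \emph{signed multiplicity free} if its Schur coefficients lie in $\{-1,0,1\}$.

The \emph{Petrie symmetric functions} $G(k,m)$, which go back to Doty--Walker \cite{DW}, have the generating series
\[
\sum_{m\ge 0}G(k,m)z^m=\prod_{i\ge 1}\frac{1-x_i^kz^k}{1-x_iz}.
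\]
Grinberg \cite{Grinberg} and Fu--Mei \cite{FM} proved that they are signed multiplicity free. Alexandersson \cite[Conjecture~5.1]{Grinberg} conjectured the same for $G(k,m)\cdot p_2$. This is a case of the following result \cite[Theorem~1.4]{CCEFY}.

\begin{thm}[Cheng--Chou--Eu--Fu--Yao] \label{thm:old}
The product $G(k,m)\cdot p_n$ fails to be signed multiplicity free exactly when $k\ge 3$, $k\mid n$ and $m\ge n$.
\end{thm}

Later work has dealt with other expansions. Ribbon rules for $G(k,m)\cdot s_{\mu}$ appear in Jin--Jing--Liu \cite{JJL} and Wu--Eu--Ku--Shih \cite{WEKS}. Jing--Liu \cite{JL1,JL2} described and bounded the Schur coefficients of modular Schur functions.

For several power sums, the question seems to have been settled only for $m\le 1$, where it concerns a column of the character table of a symmetric group. Call $\nu$ \emph{strongly decreasing} if $\nu_i>N_i$ for $1\le i\le\ell$. Olsson \cite{Olsson} showed that $p_{\nu}$ is signed multiplicity free for such $\nu$. Morotti \cite{Morotti} proved his conjectured list of all partitions with this property.

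\subsection{Main results}
We extend Theorem \ref{thm:old} from $p_n$ to every $p_{\nu}$. Throughout, $k\ge 3$ and congruences are modulo $k$; the easier case $k=2$ is in Section \ref{sec:remarks}. Call the triple $(k,m,\nu)$ \emph{tame} if $G(k,m')\cdot p_{\nu}$ is signed multiplicity free for every $m'\ge 0$ with $m'\equiv m$. The first two theorems list all tame triples. The third shows that this list decides each individual product once $m$ passes a linear threshold.

Let $\|x\|$ be the distance from $x$ to $k\ZZ$. We say that $\nu$ is \emph{$k$-strongly decreasing} if $\|\nu_i\|>N_i$ for $1\le i\le \ell$. Define
\[
R(\nu):=\big\{|S|-\nu_i+N_i-u:\ 1\le i<j\le\ell,\ S\subseteq\{\nu_1,\dots,\nu_{i-1}\},\ \nu_j<u\le 2N_{j-1}\big\}.
\]

\begin{thm} \label{thm:main-1}
Let $\nu$ be $k$-strongly decreasing. Then $(k,m,\nu)$ is tame if and only if $m\notin R(\nu)+k\ZZ$.
\end{thm}

\begin{thm} \label{thm:main-2}
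Suppose that $\nu$ is not $k$-strongly decreasing. Then $(k,m,\nu)$ is tame if and only if $\nu=(a,b)$ with $a>b$ and one of the following holds.
\begin{enumerate}
\item[(E1)] $b=1$, $a\equiv\pm1$, and $m\equiv -1$ or $a-1$.
\item[(E2)] $k=3$, $b=2$, and $m\equiv -a\not\equiv 0$.
\item[(E3)] $2\le b\le k/2$, $a\equiv b-1$, and $m\equiv -1$ or $0$.
\item[(E4)] $2\le b\le k/2$, $a\equiv 1-b$, and $m\equiv -b$ or $b-1$.
\item[(E5)] $b\ge 3$, $k=2b-1$, $a\equiv b+1$, and $m\equiv -b$.
\end{enumerate}
\end{thm}

\begin{thm} \label{thm:main-3}
Let $m\ge 0$.
\begin{enumerate}
\item[(i)] If $m\ge 3|\nu|+4k$, then $G(k,m)\cdot p_{\nu}$ is signed multiplicity free if and only if $(k,m,\nu)$ is tame.
\item[(ii)] If $k\mid n$, then the largest absolute value of a Schur coefficient of $G(k,m)\cdot p_n$ is $\min\{k-1,\,1+\lfloor m/n\rfloor\}$.
\end{enumerate}
\end{thm}

The partition $(n)$ is $k$-strongly decreasing exactly when $k\nmid n$, and $R((n))$ is empty. So Theorems \ref{thm:main-1} and \ref{thm:main-3}(ii) contain Theorem \ref{thm:old} for $k\ge3$.

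\begin{cor} \label{cor}
The product $G(k,m)\cdot p_{\nu}$ is signed multiplicity free for all $m$ if and only if $\nu$ is empty or $\nu=(n)$ with $k\nmid n$. For $\ell\ge 3$, a tame triple $(k,m,\nu)$ in which $\nu$ has $\ell$ parts exists if and only if $k\ge 2^{\ell}$.
\end{cor}

\begin{exa} \label{exa:first} {\rm
(i) We have $R((2,1))=\{-3\}$, so $G(4,m)\cdot p_2p_1$ is signed multiplicity free when $m\not\equiv 1\pmod 4$. In the remaining class, $G(4,5)=s_{(3,2)}-s_{(2,2,1)}+s_{(1^5)}$, and $s_{(3,3,2)}$ has coefficient $2$ in $G(4,5)\cdot p_2p_1$.

(ii) We have $R((4,2,1))=[-7,-3]\cup\{1\}$. Hence $G(8,m)\cdot p_4p_2p_1$ is signed multiplicity free for all $m\equiv 0,6,7\pmod 8$, and for no other $m\ge 53$.
}
\end{exa}

\section{Proof of Theorem \ref{thm:main-1}}

In this section we treat a whole residue class of $m$ at once and find the terms of the expansion that can overlap. We use the abacus \cite{JK}, as in \cite{CCEFY}, and record signs with semi-infinite wedges \cite{MJD}.

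An \emph{abacus} is a set $B=\{\mu_i-i+q:i\ge 1\}$, where $\mu$ is a partition and $q\in\ZZ$. Its \emph{charge} is $q$ and its \emph{size} is $|B|=|\mu|$. Elements of $B$ are \emph{beads}, other integers are \emph{gaps}, and negative gaps are \emph{holes}. The residue classes modulo $k$ are the \emph{runners}. A \emph{$d$-hook} is a gap $u$ together with a bead $u+d$; it is removed by moving the bead to the gap. If $A$ has charge $0$, then its beads are less than $|A|$ and its gaps are at least $-|A|$. If $K$ has charge $-1$ and $x\notin K$, then $|K\cup x|=|K|+x+1$.

Let $v_B$ be the wedge of the vectors $v_x$, $x\in B$, in decreasing order, and let $\one=v_{\ZZ_{<0}}$. Let $\psi_x$ be left multiplication by $v_x$, with adjoint $\psi^*_x$. In each charge we identify $v_B$ with $s_{\mu}$. The Murnaghan--Nakayama rule then reads $p_d=\sum_x\psi_{x+d}\psi_x^*$.

For $j\in\ZZ/k\ZZ$ put $U_j=\sum_{x\equiv j}\psi_x$. These operators anticommute. Let $\Omega=U_0U_1\cdots U_{k-1}$ and $\Omega_{\sigma}=\iota_{\sigma}\Omega$, where $\iota_{\sigma}$ moves $U_{\sigma}$ to the front of a product and deletes it. From $[p_d,U_j]=U_{j+d}$ we get
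\[
[p_d,\Omega_{\sigma}]=\kappa_d\,\Omega_{\sigma-d},\qquad\mbox{where } \kappa_d=k\chi(k\mid d)-1.
\]
Fix the residue $\rho\equiv-1-m$, and set
\[
\Gamma=\Omega_{\rho}\one,\qquad F_{\nu}=p_{\nu}\Gamma,\qquad f_{\nu}=\prod_{i}(p_{\nu_i}+\kappa_{\nu_i})\one=\sum_A f_{\nu}(A)v_A.
\]

\begin{lem} \label{lem:model}
Up to sign, the homogeneous components of $F_{\nu}$ are the functions $\omega(G(k,m')\cdot p_{\nu})$ with $m'\equiv m$. Moreover,
\begin{equation} \label{eqn:F}
F_{\nu}=\sum_A f_{\nu}(A)\,\Omega_{\rho-N+|A|}\,v_A.
\end{equation}
\end{lem}

\begin{proof}
Let $\zeta$ be a primitive $k$th root of unity. By the dual Cauchy identity, the coefficient of $s_{\mu}$ in $\omega G(k,|\mu|)$ is $(-1)^{|\mu|}s_{\mu}(\zeta,\dots,\zeta^{k-1})$. Encode $\mu$ with charge $k-1$. By the bialternant formula, this value vanishes unless there is no hole and the $k-1$ nonnegative beads lie on distinct runners. The unused runner is then $-1-|\mu|$. For a fixed unused runner, $s_{\mu}(\zeta,\dots,\zeta^{k-1})$ is a constant times the sign of the permutation that sorts the residues. Taking $\mu=(1^d)$ with $d<k$ shows that the constant is $\pm1$. This proves the first claim for $\Gamma$, and hence for $F_{\nu}$, since $\omega p_{\nu}=\pm p_{\nu}$. The commutation rule gives (\ref{eqn:F}).
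\end{proof}

So $(k,m,\nu)$ is tame if and only if $F_{\nu}$ is signed multiplicity free. Call a bead \emph{far} if it is at least $N$. In (\ref{eqn:F}) a far bead must come from a factor $U_j$. It can therefore be moved to any other far position on its runner without changing the absolute value of the coefficient, and we take far beads as large as needed. A \emph{witness} for $\nu$ is an abacus that has a far bead and whose coefficient in $F_{\nu}$ is not in $\{-1,0,1\}$. We will produce a witness for every triple that is not tame.

For the rest of this section, $\nu$ is nonempty, strongly decreasing, and has no part divisible by $k$. Write
\[
a=\nu_1,\quad \nu'=(\nu_2,\dots,\nu_{\ell}),\quad n=|\nu'|,\quad f=f_{\nu},\quad f'=f_{\nu'},\quad F=F_{\nu},\quad F'=F_{\nu'}.
\]
Then $f=p_af'-f'$, and $f$ does not depend on $k$. An abacus of size less than $2a$ has at most one $a$-hook. By induction, $f$ is signed multiplicity free, and its abaci are those of $f'$ together with those obtained from them by adding an $a$-hook. This is Olsson's argument \cite{Olsson}.

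For $K$ of charge $-1$ and $x\notin K$, let $f(K;x)$ be the coefficient of $\psi_xv_K$ in $f$. A \emph{collision} of $\nu$ is a triple $(K,x,x')$ with $x\ne x'$ and $f(K;x)f(K;x')\ne 0$. It is \emph{positive} if $f(K;x)=f(K;x')$, and its \emph{level} is $|K|-N$. Let $C(\nu)$ be the set of levels of collisions, and $C^+(\nu)$ the set of levels of positive ones. Both are empty for the empty partition. Since $x$ is a gap of $K\cup x'$, we have
\begin{equation} \label{eqn:size}
|K|\le |K\cup x|+|K\cup x'|-1.
\end{equation}
In particular $C(\nu)\subseteq[-N,N-1]$.

\begin{lem} \label{lem:C}
We have $C(\nu)=[-N,n-1]\cup(C(\nu')+a)$. Consequently,
\[
C(\nu)=\{N-u:\ \nu_j<u\le 2N_{j-1}\mbox{ for some $j$}\}.
\]
\end{lem}

\begin{proof}
Take a collision of level at least $n$, and put $A=K\cup x$, $A'=K\cup x'$. By (\ref{eqn:size}) both have size greater than $n$, so they have $a$-hooks, with gaps $u$ and $u'$, say. If $u=u'$, then removing the hook gives a collision of $\nu'$ of the same level, which is too large. So $u\ne u'$. The hook of $A$ is absent from $A'$, so $x=u+a$ or $x'=u$. Likewise $x'=u'+a$ or $x=u'$.

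If $x=u+a=u'$, then $A'$ has a $2a$-hook, which is impossible. The case $x'=u=u'+a$ is symmetric. If $x=u+a$ and $x'=u'+a$, then $(K,u,u')$ is a collision of $\nu'$ and $|K|<2n$, again a contradiction. Hence $x'=u$ and $x=u'$. Removing the two hooks now gives a collision of $\nu'$ whose first entry has size $|K|-2a$. So the level lies in $C(\nu')+a$.

Conversely, let $(K_0,y,y')$ be a collision of $\nu'$. Then $y-a,y'-a\in K_0$, because $K_0\cup y$ and $K_0\cup y'$ have no $a$-hook. Moving these two beads to $y$ and $y'$ gives $K$ such that $(K,y-a,y'-a)$ is a collision of $\nu$. Thus $C(\nu')+a\subseteq C(\nu)$.

For $y\in[1,N]$, choose $W\subseteq\nu$ minimal with $|W|\ge y$, and let $K=\ZZ_{<0}\setminus\{-y\}$. The hook shape $K\cup(|W|-y)$ has an arm shorter than every part of $W$, so it has coefficient $\pm1$ in $p_W$. It collides with the empty partition at level $y-1-N$.

Finally let $y\in[1,n]$. If an abacus $A$ of $p_{\nu'}\one$ has the hole $-y$, then $(A\setminus\{-y-a\},-y-a,-y)$ is a collision of level $y-1$. Such an $A$ exists if
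\[
\psi_{-y}\,p_{\nu'}\one=\sum_{S\subseteq\nu'}(-1)^{\#S}p_{\nu'\setminus S}\,h_{|S|-y}
\]
is nonzero. With $d=n-y$, the coefficient of $p_1^d$ on the right is $\pm(1-d\chi(1\in\nu'))/d!$. This leaves only the level $n-2$ when $1\in\nu'$, and the columns $(1^N)$ and $(1^{n-1})$ collide at that level.
\end{proof}

The \emph{profile} $\pi(B)$ lists, for each runner, the number of nonnegative beads minus the number of holes. Let $\delta_j$ be the unit vector of runner $j$. An abacus with no $k$-hook is a \emph{core}, and a core is determined by its profile.

Suppose that $n<k$, so that every abacus $A$ of $f'$ is a core. Put $\sigma(A)\equiv\rho-n+|A|$, and write $A=L\cup z$, where $z$ is the largest bead on runner $\sigma(A)$. The condition $z\equiv\sigma(L\cup z)$ is equivalent to $|L|-n\equiv m$. Hence (\ref{eqn:F}) becomes
\[
F'=\sum_L\Phi_L,\qquad \Phi_L=\sum_z f'(L;z)\,\Omega_z\psi_zv_L,
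\]
where $L$ runs over the cores of charge $-1$ with $|L|-n\equiv m$. Different $L$ give different profiles. For gaps $y_j\equiv j$ of $L$, the coefficient of $\psi_{y_0}\cdots\psi_{y_{k-1}}v_L$ in $\Phi_L$ is
\begin{equation} \label{eqn:Phi}
(-1)^{k-1}\sum_j f'(L;y_j).
\end{equation}
Write $p_a=\sum_sE_s$, where $E_s=\sum_{x\equiv s}\psi_{x+a}\psi_x^*$. Then $F$ is the sum of the \emph{blocks} $E_s\Phi_L$. Each block is a sum of \emph{terms} $T(s,A)=f'(A)E_s\Omega_{\sigma(A)}v_A$ with distinct values of $\sigma(A)$, and all its abaci have the same profile.

\begin{lem} \label{lem:blocks}
Let $n<k$. Then $F'$ is signed multiplicity free if and only if $m\notin C^+(\nu')+k\ZZ$. In that case every block is signed multiplicity free.
\end{lem}

\begin{proof}
The first entry of a collision of $\nu'$ is an intersection of two cores, so it is a core. If no positive collision has level congruent to $m$, then the sum in (\ref{eqn:Phi}) contains at most one $1$ and one $-1$. If $(L,z,z')$ is such a collision, take $z,z'$ among the $y_j$ and the others far. Then (\ref{eqn:Phi}) equals $\pm2$.

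For the last claim, let $B$ occur in $E_s\Phi_L$. If $B\not\supseteq L$, then the bead that was moved is determined, and the coefficient is $\pm1$. Otherwise $B\setminus L$ has two beads $y_1,y_2$ on runner $s+a$, and the coefficient is $\pm(\phi(y_1-a,y_2)-\phi(y_2-a,y_1))$. Here $\phi(x,y)$ is (\ref{eqn:Phi}) with $x,y$ on runners $s,s+a$ and the other beads as in $B$, and it is $0$ if $x\in L$. A coefficient $\pm2$ requires $\phi$ to take both signs. Then $\phi(x,y)=\pm(\chi(x=z)-\chi(y=z'))$ for a collision $(L,z,z')$, and some $y_i$ satisfies $y_i-a=z$ and $y_i=z'$. But $z'-z=|L\cup z'|-|L\cup z|\le n<a$.
\end{proof}

The next result shows that distinct blocks rarely meet when $a$ is far from $k\ZZ$.

\begin{pro} \label{pro:recursion}
Let $\|a\|>n$, and put $D=C^+(\nu')\cup(C^+(\nu')+a)\cup(C(\nu')-a)$. If $m\notin D+k\ZZ$, then $F$ is signed multiplicity free. Otherwise there is a witness.
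\end{pro}

\begin{proof}
Note that $k>2n$. Suppose that terms $T(s,A)$ and $T(s',A')$ of different blocks have the same profile. Then $s\not\equiv s'$. With $\sigma=\sigma(A)$ and $\sigma'=\sigma(A')$, we have
\[
\pi(A)-\pi(A')=(\delta_s-\delta_{s+a})+(\delta_{s'+a}-\delta_{s'})+\delta_{\sigma}-\delta_{\sigma'}.
\]
Any $x\in A\setminus A'$ and $x'\in A'\setminus A$ form a hook of $A$ or of $A'$, so $|x-x'|\le n$. Hence this vector cannot be positive at $s$ and negative at $s+a$. That is, $\sigma'\equiv s\not\equiv s'+a$ or $\sigma\equiv s+a\not\equiv s'$. Symmetrically, $\sigma\equiv s'\not\equiv s+a$ or $\sigma'\equiv s'+a\not\equiv s$. Two combinations are consistent.
\begin{enumerate}
\item[(I)] $\sigma\equiv s+a$ and $\sigma'\equiv s'+a$.
\item[(II)] $\sigma\equiv s'$, $\sigma'\equiv s$, and the runners $s,s',s+a,s'+a$ are distinct.
\end{enumerate}
In both cases $A=K\cup x$ and $A'=K\cup x'$ form a collision of $\nu'$, whose level is congruent to $m+\sigma-x$. In type (I) we have $x\equiv s$ and $x'\equiv s'$, so the level is $m+a$ modulo $k$. In type (II) we have $x\equiv s'+a$ and $x'\equiv s+a$, so it is $m-a$. Conversely, every collision with such a level gives a pair of that type.

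\emph{Case 1.} $m+a\in C(\nu')+k\ZZ$. Take a corresponding $K$, and let $x_1,\dots,x_r$, $r\ge 2$, be all $x$ with $f'(K;x)\ne0$. The terms $T_i=T(x_i,K\cup x_i)$ share a profile. Any term with this profile forms a pair of type (I) with $T_1$ or $T_2$, so it is one of the $T_i$. The coefficient of $\psi_{y_0}\cdots\psi_{y_{k-1}}v_K$ in $T_i$ is
\[
\pm\big(\chi(y=x_i,\ y'>x_i+a)-\chi(y>x_i,\ y'=x_i+a)\big),
\]
where $y,y'$ are the $y_j$ on runners $x_i,x_i+a$. Here $x_i+a$ is a gap of $K$, since $K\cup x_j$ has no $a$-hook for $j\ne i$. The $2r$ runners $x_i,x_i+a$ are distinct, as $|x_i-x_j|\le n<\|a\|$. So each $T_i$ can be given any of the values $-1,0,1$ independently of the others. With all but two of the $y_j$ far, we obtain a witness.

\emph{Case 2.} $m+a\notin C(\nu')+k\ZZ$. Now every pair is of type (II). Since $\sigma(A)$ and $s'$ determine each other in such a pair, at most two blocks share a profile, and if two do, then each is a single term.

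Let $B$ occur in both terms of a pair. Then $B$ consists of $K$, $x$, $x'$ and one more bead on each runner other than $s,s'$. Let $y\equiv x$ and $y'\equiv x'$ be two of these extra beads. Since $x'-a\in K$, the bead moved by $E_s$ lands on $y'$. Likewise the bead moved by $E_{s'}$ lands on $y$. Write $\iota_s\iota_{s'}\Omega=\Omega'U_{s+a}U_{s'+a}$. The two contributions to $B$ come from
\[
f'(K;x)\,\psi_{y'}\Omega'\psi_{x'}\psi_y\psi_xv_K\qquad\mbox{and}\qquad -f'(K;x')\,\psi_y\Omega'\psi_{y'}\psi_x\psi_{x'}v_K.
\]
The two orders of the $\psi$'s differ by an odd permutation, so $B$ has coefficient $\pm(f'(K;x)+f'(K;x'))$. Together with Lemma \ref{lem:blocks}, this shows that $F$ is signed multiplicity free if $m\notin D+k\ZZ$. Taking the extra beads far gives a witness if $m-a\in C^+(\nu')+k\ZZ$.

It remains to treat a positive collision $(L,z,z')$ of $\nu'$ with level congruent to $m$. The blocks $E_s\Phi_L$ have at least two terms, so they share their profiles with no other block. Let $B$ be $L\cup\{z,z'\}$ with a far bead added on each of the other runners. As $C^+((1))$ is empty, we have $a\ge3$. Among the largest beads of $L$ in the $a$ classes modulo $a$, some bead $x$ therefore has $x+a\notin B$. Moving $x$ to $x+a$ turns $B$ into a witness.
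\end{proof}

\noindent
\emph{Proof of Theorem \ref{thm:main-1}.}
The empty partition is covered by Lemma \ref{lem:model}. Otherwise, by Proposition \ref{pro:recursion} it suffices to show that $D=R(\nu)$. Neither set depends on $k$, so we may take $k>2N$. Apply the first claim of Lemma \ref{lem:blocks} to $\nu$ in place of $\nu'$, and compare with Proposition \ref{pro:recursion}. This gives $C^+(\nu)+k\ZZ=D+k\ZZ$. Both $C^+(\nu)$ and $D$ lie in $[-N,N-1]$, so
\[
C^+(\nu)=D=C^+(\nu')\cup(C^+(\nu')+a)\cup(C(\nu')-a).
\]
By Lemma \ref{lem:C}, the elements of $R(\nu)$ with $i=1$ form $C(\nu')-a$. Those with $i>1$ form $R(\nu')\cup(R(\nu')+a)$. Hence $D=C^+(\nu)=R(\nu)$ by induction.
\qed

\section{Proof of Theorem \ref{thm:main-2}}

In this section we write coefficients of $F=F_{\nu}$ as small determinants and use them to construct witnesses. Adding a far bead to $A$ on every runner except $\rho-N+|A|$ gives an abacus with coefficient $\pm f_{\nu}(A)$. If $k$ divides a part, then the constant term of $f_{\nu}$ has absolute value at least $k-1$, and we have a witness. So we assume that no part is divisible by $k$.

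A \emph{frame} $(X,H,J)$ consists of finite sets $X\subset\ZZ_{\ge0}$ and $H\subset\ZZ_{<0}$ and a set $J$ of runners, such that
\begin{equation} \label{eqn:balance}
\#X+1=\#H+\#J,\qquad \sum_{x\in X}x+\rho-N\equiv\sum_{h\in H}h+\sum_{j\in J}j.
\end{equation}
Its abacus is $(\ZZ_{<0}\setminus H)\cup X$ with one far bead added on each runner outside $J$. Its \emph{value} is the absolute value of the coefficient of this abacus in $F$. A frame with value at least $2$ and $\#J<k$ gives a witness. For $W\subseteq\nu$ and $x\ge 0$, put
\[
\eta_W(x)=\sum_{S\subseteq W,\ |S|\le x}(-1)^{\#S},\qquad \eps_W=-(-1)^{\#W}.
\]
Let $t_1,\dots,t_{\ell}$ be commuting variables with $t_i^2=0$, and let $t_W$ be the product of those belonging to $W$.

\begin{lem} \label{lem:det}
Let $\mathcal{M}$ have a row for each $x\in X$, one more row labelled $\rho$, and columns $h\in H$ and $j\in J$, with entries
\[
\mathcal{M}_{x,h}=\sum_{|W|=x-h}\eta_W(x)t_W,\quad \mathcal{M}_{x,j}=\sum_{|W|\equiv x-j}\eta_W(x)t_W,\quad \mathcal{M}_{\rho,h}=0,\quad \mathcal{M}_{\rho,j}=\sum_{|W|\equiv\rho-j}t_W.
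\]
Up to sign, the value of $(X,H,J)$ is the coefficient of $t_{\nu}$ in $\det\mathcal{M}$.
\end{lem}

\begin{proof}
Let $g=\prod_i(1-t_ip_{\nu_i})$. By (\ref{eqn:F}), $\pm F$ is the coefficient of $t_{\nu}$ in $\sum_St_S\Omega_{\rho-|S|}\,g\one$. Since $t_i^2=0$, the operator $g$ acts on every wedge factor by $v_z\mapsto\sum_W(-1)^{\#W}t_Wv_{z+|W|}$. The inverse of this map is $v_z\mapsto\sum_St_Sv_{z+|S|}$. Now $\one$ is also the wedge of the vectors $\sum_{|S|<-z}t_Sv_{z+|S|}$, $z<0$. Hence $g\one=w_{-1}\wedge w_{-2}\wedge\cdots$, where
\[
w_z=v_z-\sum_{|W|\ge -z}\eta_W(z+|W|)\,t_W\,v_{z+|W|}.
\]
As $w_z=v_z$ for $z<-N$, all sufficiently negative positions may be discarded.

Form the matrix with rows indexed by the beads and by $\rho$, and with columns $w_z$ and $u_j=\sum_{x\equiv j}v_x$. In row $\rho$, put $0$ in the columns $w_z$ and $\mathcal{M}_{\rho,j}$ in the column $u_j$. Expansion along this row shows that its determinant is, up to sign, the coefficient of the abacus in $\sum_St_S\Omega_{\rho-|S|}\,g\one$. Subtract from $u_j$ all $w_z$ with $z\equiv j$. The rows of the negative beads and of the added far beads become unit vectors. Deleting them with their columns leaves $\mathcal{M}$, up to signs of columns.
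\end{proof}

We describe a term of this coefficient as follows. The rows $x\in X$ \emph{take} disjoint sets $W$ of parts and move to distinct columns $x-|W|$, with \emph{weights} $\eta_W(x)\ne0$. A row that takes $\varnothing$ \emph{stays}. Every hole must be filled. By (\ref{eqn:balance}), row $\rho$ then takes the remaining parts to the remaining column, with weight $1$.

The weights obey simple rules. Parts larger than $x$ may be deleted from $W$ without changing $\eta_W(x)$. For $W\ne\varnothing$, we have $\eta_W(x)=0$ if $x\ge|W|$, and $\eta_W(x)=\eps_W$ if $|W|-\min W\le x<|W|$. If also $a>|W|$, then $\eta_{W\cup a}(a+x)=-\eta_W(x)$. Finally, split a strongly decreasing partition into an initial segment $V\ne\varnothing$ and a final segment $S$. For its subsets $W$,
\begin{equation} \label{eqn:two-sets}
|V|-\min V+|S|\le x<|V|\quad\Longrightarrow\quad \eta_W(x)=0\ \mbox{ unless } W\in\{\varnothing,V\}.
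\end{equation}
Indeed, the subsets with sum greater than $x$ are exactly those containing $V$.

For $r\not\equiv r'$ with $r+r'\equiv N+x-\rho$, write $\langle x;r,r'\rangle$ for the frame $(\{x\},\varnothing,\{x-r,x-r'\})$. Its value is
\[
|\theta_x(r)-\theta_x(r')|,\qquad\mbox{where }\ \theta_x(r)=\sum_{|W|\equiv r}\eta_W(x).
\]

\begin{exa} {\rm
In Example \ref{exa:first}(i) we have $\rho\equiv2$. The frame $\langle 2;0,3\rangle$ has value $|1-(-1)|=2$. With far beads $4$ and $5$, its abacus encodes the self-conjugate partition $(3,3,2)$.
}
\end{exa}

The last frame in the next proof is modelled on the same kind of shape as Morotti uses in \cite[Section~3]{Morotti}.

\begin{lem} \label{lem:sd}
If $\nu$ is not strongly decreasing, then there is a witness.
\end{lem}

\begin{proof}
We use frames with $\#J=1$, so that $J$ is determined by (\ref{eqn:balance}). For $X=\{0\}$ and $H=\{-y\}$, the value is the number of $W$ with $|W|=y$. We may thus assume that the subset sums are distinct. Take the shortest final segment $(a,b,c,\dots)$ that is not strongly decreasing; it has at least three parts. Let $V=\{b,c,\dots\}$ and $n=|V|$, so that $a<n$.

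If $a<b+c$, then $X=\{a\}$ and $H=\{-b-c\}$ give the value $|\eta_{\{a,b,c\}}(a)|=2$. If $a>b+c$, put $\tau=n-b-c$, so $0<\tau<c$. Take $X=\{n-1,\tau-1\}$ and $H=\{-1,\tau-1-a\}$. The value is
\[
|\eta_V(n-1)\eta_{\{a\}}(\tau-1)-\eta_{\{a,b,c\}}(n-1)\eta_{V\setminus\{b,c\}}(\tau-1)|=|\eps_V+\eps_V|=2.\qedhere
\]
\end{proof}

From now on $\nu$ is strongly decreasing, and $a,\nu',n$ are as in Section 2. If $\|a\|>n$, then $k>2n$ and $\nu$ is $k$-strongly decreasing. So the partitions left to consider have $\|a\|\le n$. Call a witness \emph{low} if it has a gap at some position $y\le 0$.

\begin{pro} \label{pro:two}
Let $\nu=(a,b)$ with $a>b$ and $\|a\|\le b$. In the cases {\rm (E1)--(E5)}, $F$ is signed multiplicity free. In all other cases there is a witness. If $a\equiv\pm b$, this witness can be chosen to be low or to come from a frame $\langle 0;r,r'\rangle$.
\end{pro}

\begin{proof}
Consider the following conditions, in which $u,v,x\in[0,b-1]$.
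\begin{enumerate}
\item[(A)] $\rho\equiv a+u$ for some $u$.
\item[(B)] $v\equiv a+u$ and $\rho\not\equiv u,v-b$ for some $u,v$.
\item[(C)] $x-\rho\not\equiv 0,\pm b$ for some $x$.
\end{enumerate}

\emph{Witnesses.} Suppose that $a\equiv\pm b$ and (C) holds. Use $\langle x;r,r'\rangle$ with $r=b$ if $a\equiv b$, and $r=0$ otherwise. Then $\theta_x(r)=2$ and $\theta_x(r')=0$. Note that (C) always holds if $a\equiv b\equiv -b$, with $x=0$ or $x=1$. If (A) holds and $N\not\equiv 0$, then $\langle a+u;0,N\rangle$ has value $2$.

Now let $a\not\equiv b$ and $u'=u+a-b$. If (A) holds, use $(\{u,u'\},\{u-b\},\{u,u'\})$. The hole is filled by $u$ taking $b$, or by $u'$ taking $a$, and the other of these rows stays. The two terms have weight $1$ and differ by a $3$-cycle, so the value is $2$. If (B) holds, (A) fails and $a\not\equiv\pm b$, then $k\ge4$. The same argument applies to $(\{u,u',v\},\{u-b\},\{u,u',\rho\})$, where row $v$ must take the remaining part.

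\emph{The remaining cases.} Let $a\equiv\pm b$, and suppose that (A) and (C) fail. This says that the residues of $[0,b-1]$ lie in $\{\rho,\rho+a\}$, and it gives exactly (E1) and (E2). In these cases $2a\not\equiv0$, so (B) fails as well.

Let $a\not\equiv\pm b$, and suppose that (A) and (B) fail. Then $b<k$. Let $t\in[1,k-1]$ be the residue of $a$. The number of pairs $(u,v)$ with $v\equiv a+u$ is
\[
\max(b-t,0)+\max(b-k+t,0)\ge1.
\]
Each has $\rho\equiv u$ or $\rho\equiv v-b$, so there are at most two. A single pair is $(0,b-1)$ or $(b-1,0)$ with $k\ge 2b$, which gives (E3) or (E4). Two pairs $(u,v),(u_1,v_1)$ can be ordered so that $\rho\equiv u\equiv v_1-b$, whence $u-v_1=k-b$. This is impossible if $t=k-t=b-1$, or if $t=b-2$ and $k-t>b$, since then $u\le v_1$. If $k-t=b-2$ and $t>b$, it forces $k=2b-1$ and $u=b-1$, which is (E5). Conversely, (A) and (B) fail in (E3)--(E5).

\emph{Sufficiency.} Assume one of (E1)--(E5). Then $b<k$, and $p_a\Gamma$, $p_b\Gamma$ are signed multiplicity free by Theorem \ref{thm:main-1}. So are the blocks of $F$, by Lemma \ref{lem:blocks}. Let $I$ be the set of residues of $0,\dots,b-1,\rho$. Relative to the profile of $\Gamma$, the blocks have profiles $\delta_u-\delta_{u-b}+\delta_{s+a}-\delta_s$, one for each $u\in I$ and each $s$. If two of these agree and no cancellation occurs in them, then $a\equiv b$ and $s+a$ is another element of $I$. But then $I=\{\rho,\rho+a\}$, which forces a cancellation. It therefore suffices to consider abaci $B$ of relative profile $\delta_{r+N}-\delta_r$.

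(i) $B$ has no hole and $N\not\equiv0$. We reach an abacus of $\Gamma$ by lowering a bead $x$ of runner $r+N$ by $N$, or by lowering $x$ by one part and the bead on its new runner by the other. Put
\[
\phi(x)=\alpha\chi(x\ge a)+\beta\chi(x\ge b)-\chi(x\ge N),
\]
where $\alpha$ indicates a bead $\ge b$ on runner $r+b$, and $\beta$ a bead $\ge a$ on runner $r+a$. If $r+N\equiv\rho$, then that runner has one nonnegative bead $x$, and the coefficient is $\pm\phi(x)$. Otherwise it has two, $x_1<x_2$, and the coefficient is $\pm(\phi(x_2)-\phi(x_1))$. Absolute value $2$ requires $\alpha=\beta=1$, and either $x\in[a,N-1]$, or $x_1<b$ and $x_2\in[a,N-1]$. These imply (A) and (B), respectively.

(ii) $B$ has no hole and $N\equiv 0$. Let $x_j$ be the nonnegative bead on runner $j\ne\rho$, and put $x_{\rho}=-1$. Up to sign, the coefficient is
\[
\sum_{j\ne\rho}\big(\chi(x_j\ge N)-\chi(x_j\ge a)\chi(x_{j-a}\ge b)\big).
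\]
A summand vanishes unless $j-a\in I\subseteq\{\rho,\rho+a\}$. With $x=x_{\rho+a}$ and $x'=x_{\rho+2a}$, the sum is $\chi(x\ge N)+\chi(x'\ge N)-\chi(x'\ge a)\chi(x\ge b)\in\{-1,0,1\}$.

(iii) $B$ has a hole $-y$. We need the coefficient of $B\cup\{-y\}$ in
\[
-\psi_{-y}F=\chi(y\le a)\,\psi_{a-y}p_b\Gamma+\chi(y\le b)\,\psi_{b-y}p_a\Gamma+\gamma\,\psi_{N-y}\Gamma,
\]
where $\gamma=\chi(y\le a)+\chi(y\le b)-1$. Each summand is signed multiplicity free.

Suppose that $B$ has a second hole $-y'$. The third summand does not contribute. If the other two do, then $y,y'\le b$, and deleting either $\{a-y,b-y'\}$ or $\{a-y',b-y\}$ from $B\cup\{-y,-y'\}$ gives an abacus of $\Gamma$. Hence $a\equiv b$, and $b-y,b-y'$ are two elements of $I\setminus\{\rho\}$. This is impossible.

Suppose that $-y$ is the only hole and $-y\equiv r$, as we may arrange if $N\equiv0$. The coefficient has the same form as in (i), now with
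\[
\phi(x)=\alpha\chi(x\ge a)+\beta\chi(x\ge b)-\gamma\chi(x=N-y),
\]
where $\alpha$ and $\beta$ indicate that $b-y$ and $a-y$, respectively, are nonnegative beads. If $\alpha\beta=0$, then $\phi$ takes values in $\{0,1\}$ or in $\{0,-1\}$. If $\alpha=\beta=1$, then $\phi$ takes values in $\{0,1,2\}$ and vanishes only for $x<b$. Absolute value $2$ again implies (A) or (B), with $u=b-y$.

Finally suppose that $-y$ is the only hole, $N\not\equiv0$ and $-y\not\equiv r$. Comparing profiles, the third summand does not contribute, the first requires $-y\equiv r+b$, and the second requires $-y\equiv r+a$. If both contribute, then $a-y$ and $b-y$ are the two nonnegative beads on runner $r+N$, and deleting one or the other gives opposite signs. In each case a bead is then lowered from runner $-y$ to runner $r$ by some $d\in\{a,b\}$. This gives a factor $\chi(x\ge d)$ or $\chi(x_2\ge d)-\chi(x_1\ge d)$ with $x_1<x_2$, which is nonnegative. So the contributions cancel.
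\end{proof}

For longer partitions we need two more lemmas.

\begin{lem} \label{lem:extend}
If $\nu'$ has a low witness, then so does $\nu$. The same conclusion holds if $\nu'$ has a witness $\langle0;r,r'\rangle$ and some $y\in[1,n]$ is not a subset sum of $\nu'$.
\end{lem}

\begin{proof}
Let $y\le0$ be a gap of the witness, and move the bead $y-a$ to $y$. Every abacus of $F_{\nu'}$ contains $y-a$, since $y-a<-n$. So the new abacus arises only once in $p_aF_{\nu'}$. For the second claim, replace $(\{0\},\varnothing,J)$ by $(\{0,a-y\},\{-y\},J)$. The hole can be filled only by row $a-y$ taking $a$, so the value is unchanged.
\end{proof}

\begin{lem} \label{lem:rows}
Let $\ell\ge2$, and let $S,S'\subseteq\nu$ be disjoint. There is a low witness in each of the following cases.
\begin{enumerate}
\item[(i)] $\rho\equiv N-1$, $\#S+\#S'$ is even, and $|S|\not\equiv|S'|$.
\item[(ii)] $\rho\not\equiv N-1$, $\#S+\#S'$ is odd, and $|S|\equiv|S'|$.
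\end{enumerate}
\end{lem}

\begin{proof}
Put $K=\ZZ_{<-1}$, $x=N-1-|S|$ and $x'=N-1-|S'|$. Add far beads to $K\cup\{x,x'\}$ on all runners except $x,x'$ in case (i), and except $x,\rho-|S|$ in case (ii). The result has a gap at $-1$ or $0$. A subset of charge $0$ containing both $x$ and $x'$ has size at least $x+x'+3>N$. So the only relevant terms of (\ref{eqn:F}) are the one-row terms
\[
(-1)^{\#S}\Omega_{\rho-|S|}\psi_xv_K+(-1)^{\#S'}\Omega_{\rho-|S'|}\psi_{x'}v_K.
\]
Up to sign, the coefficient is $(-1)^{\#S}+(-1)^{\#S'}$ in (i) and $(-1)^{\#S}-(-1)^{\#S'}$ in (ii).
\end{proof}

\begin{pro} \label{pro:three}
If $\ell\ge 3$ and $\|a\|\le n$, then there is a low witness.
\end{pro}

\begin{proof}
We use induction on $\ell$. Suppose that there is no low witness. By Lemma \ref{lem:extend}, no final segment of $\nu$ has one. Let $b>c$ be the last two parts. If $k\ge4$ and $b\equiv\pm c$, then $b+c\ge4$, so Proposition \ref{pro:two} and Lemma \ref{lem:extend} force (E1) for $(b,c)$:
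\begin{equation} \label{eqn:tail}
c=1\qquad\mbox{and}\qquad \rho\equiv 0\mbox{ or }-b.
\end{equation}
Each frame below has $\#J<k$, and has a hole or has $0\notin X$. So a value of at least $2$ is a contradiction.

\smallskip
\emph{Step 1. We have $\rho\not\equiv N-1$, no signed sum of an odd number of distinct parts is divisible by $k$, and $k\ge4$.}

By (\ref{eqn:tail}), the parts are not all congruent to $k/2$. So some two parts have a sum or a difference not divisible by $k$. Lemma \ref{lem:rows}(i) gives the first claim, and Lemma \ref{lem:rows}(ii) then gives the second. The third follows, since any three nonzero residues modulo $3$ have a vanishing signed sum.

\smallskip
\emph{Step 2. The subset sums of $\nu'$ are distinct modulo $k$.}

If $\ell\ge4$, then $\nu'$ is $k$-strongly decreasing by induction, and the claim follows. If $\ell=3$, it can fail only when $b\equiv\pm c$. Then (\ref{eqn:tail}) holds, $b\equiv\pm1$ and $b\ge k-1$.

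Suppose that $a\not\equiv\pm1$. Take $u\in[0,b-1]$ and $W=\{b\}$, or $u=0$ and $W=\{b,1\}$. The numbers $N+u-|W|$ cover $[a,a+b]$, so one of them is congruent to $\rho$. Use $\langle a+u;0,a+|W|\rangle$. The only nonempty sets that row $a+u$ can take have weight $-1$ and sum $a+1$, $a+b$ or $N$. None of these sums is divisible by $k$, so the value is at least $2$.

Suppose that $a\equiv\pm1$. By (\ref{eqn:tail}), some $x\in[1,b-1]$ has $x\equiv\rho+1$. Row $x$ can take exactly the subsets of $\{a,b\}$, with weight $1$. Use $\langle x;b,b+2\rangle$ if $a\equiv b$, and $\langle x;0,2\rangle$ if $a\equiv-b$. As $k\ge4$, the value is $2$.

\smallskip
\emph{Step 3. With $P=n-1$, we have $\rho\not\equiv P,P\pm a$.}

The residue $P+a$ was excluded in Step 1. Let $d=\nu_2+\nu_3$. By (\ref{eqn:two-sets}), row $d-1$ can take four sets. Their sums $0,a,d,a+d$ are distinct modulo $k$, and their weights are $1,1,-1,-1$. The frame $\langle d-1;a,d\rangle$ excludes $\rho\equiv P$, and $\langle d-1;a,a+d\rangle$ excludes $\rho\equiv P-a$.

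\smallskip
Put $\eps=\eps_{\nu'}$. Row $P$ can take only $\varnothing$ or $\{a\}$, with weight $1$, and $\nu'$ or $\nu$, with weight $\eps$.

\smallskip
\emph{Step 4. We have $a\not\equiv\pm|S|$ for all $S\subseteq\nu'$.}

Otherwise $\#S$ is odd by Step 1. If $S=\nu'$, then $\eps=1$. Use $\langle P;r,r'\rangle$ with $r=0$ if $a\equiv-n$, and $r=a$ otherwise. Then $\theta_P(r)=2$, and $\theta_P(r')=0$ by Step 3.

If $S\ne\nu'$, put $Q=P-|S|$ and use $(\{P,Q\},\{-1\},J)$. Here $J=\{P,\rho\}$ if $a\equiv-|S|$, and $J=\{P-a,\rho-a\}$ otherwise. The hole is filled by $P$ taking $\nu'$, with weight $\eps$, or by $Q$ taking $\nu'\setminus S$, with weight $-\eps$. The other of these two rows then takes $\varnothing$ or $\{a\}$. It reaches the first listed column of $J$ in exactly one way, and by Step 3 it cannot reach the second. The two terms differ by a transposition, so the value is $2$.

\smallskip
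\emph{Step 5.} Choose $T\in[1,n]$ with $a\equiv T$ if possible. Otherwise choose $T\in[1,n]$ with $a\equiv-T$; in that case $k>n+T$. By Step 4, $T$ is not a subset sum of $\nu'$. So $\nu'$ splits into an initial segment $V\ne\varnothing$ and a final segment $S$ with
\[
|S|<T<|S|+\min V.
\]
Put $Q=P-T$ and $Y=|S|-1$, so that $Q-|V|=Y-T$. The only nonempty subset of $V$ that row $Q$ can take is $V$, with weight $\eps_V$. Row $Q$ cannot fill a hole at $-1$, because $n-T$ is not a subset sum. Also $\eps_V\eps_S=-\eps$. In each frame below, Steps 2--4 show that the listed runners are distinct.

(a) $a\equiv-T$ and $\rho\not\equiv Y+a$. Use $(\{P,Q,Y+a\},\{-1\},\{P,Y+a,\rho\})$. Row $Q$ cannot stay. If $P$ fills the hole with $\nu'$, then $Q$ takes $a$ to column $P$. If $Y+a$ fills it with $S\cup a$, then $Q$ takes $V$ to column $Y+a$. The weights are $\eps$ and $-\eps_S\eps_V=\eps$, and the terms differ by a $3$-cycle. The value is $2$.

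(b) $a\equiv-T$, $\rho\equiv Y+a$ and $S\ne\varnothing$. Let $d=\max S$ and $x=a+d-1$, and use $\langle x;0,a+|V|+d\rangle$. Every nonempty set taken by row $x$ contains $a$. So $\theta_x(0)=1$ by Step 4, and $\theta_x(a+|V|+d)=-\eta_{V\cup d}(d-1)=-1$ by Step 2.

(c) $a\equiv-T$, $\rho\equiv a-1$ and $S=\varnothing$. Here $T<c$. Use $(\{c-1,a-1\},\{-1\},\{\rho,c-1-n\})$. If $c-1$ fills the hole with $c$, then $a-1$ must stay. If $a-1$ fills it with $a$, then $c-1$ takes some $W\subseteq\nu'$. To reach column $\rho$ it needs $|W|\equiv c+T$. Since $k>n+T$, this means $|W|=c+T<2c$. Then $W$ is a single part $d\ne c$ with $a+d-c\equiv0$, contrary to Step 1. So $W=\nu'$. The two terms have weight $1$ and differ by a $3$-cycle.

(d) $a\equiv T$ and $\rho\not\equiv Y$. Put $M=a-T$, a positive multiple of $k$. If $S\ne\varnothing$, use
\[
(\{P,Q,Y,Y+M\},\{-1,Y-T\},\{Q,Y,\rho\}).
\]
Row $P$ cannot stay, and it cannot take $\nu$, as there are two holes. If it takes $\nu'$, then it must fill $-1$, and $Y+M$ fills $Y-T$ with $a$. If it takes $a$, then it moves to column $Q$. By Step 2, the hole $-1$ is then filled by $Y$ with $S$, and $Y-T$ by $Q$ with $V$. The weights are $\eps$ and $-\eps$, and the terms differ by a $4$-cycle. The value is $2$.

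If $S=\varnothing$, use $(\{P,Q,M-1\},\{-1-T\},\{Q,-1,\rho\})$. Either $P$ takes $\nu'$ and $M-1$ fills the hole with $a$, or $P$ takes $a$ and $Q$ fills it with $\nu'$. Both weights are $\eps$, and the terms differ by a $3$-cycle.

(e) $a\equiv T$ and $\rho\equiv Y$. If $\#S\ge2$, then Lemma \ref{lem:rows}(i) gives a low witness for the final segment $S$. So $S=\varnothing$ or $S=\{c\}$. Put $V_0=\nu'\setminus\{c\}$, $x=|V_0|+Y\ge 1$ and $M=a-T$. Use
\[
(\{x,x+M\},\varnothing,\{x,\ x-a-|V_0|,\ x-n\}).
\]
Row $x+M=a+(x-T)$ takes $\varnothing$ or a set containing $a$. By Steps 2 and 4, it stays or takes $V_0\cup a$ to the second column, with weight $-\eta_{V_0}(x-T)=\eps$. By (\ref{eqn:two-sets}), row $x$ also has just one move besides staying. If $S=\varnothing$, it takes $V_0\cup a$ to the second column, with weight $-\eps$. If $S=\{c\}$, it takes $\nu'$ to the third column, with weight $\eps$. Exactly one of the two rows moves. The two terms differ by a transposition if $S=\varnothing$, and by a $3$-cycle if $S=\{c\}$. The value is $2$.

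Every case gives a contradiction.
\end{proof}

\noindent
\emph{Proof of Theorem \ref{thm:main-2}.}
If $k$ divides a part of $\nu$, or if $\nu$ is not strongly decreasing, then there is a witness by the opening paragraph of this section and Lemma \ref{lem:sd}. Otherwise $\ell\ge2$ and $\|a\|\le n$, and Propositions \ref{pro:two} and \ref{pro:three} apply.
\qed

\section{Proof of Theorem \ref{thm:main-3}}

A witness with about $k$ far beads has size of order $kN$. In this section we reduce this to order $N+k$. Recall that the $k$-quotient of an abacus lists the partitions encoded by its runners. Its \emph{$k$-weight} is the sum of their sizes, and the size of the abacus is the size of its core plus $k$ times its $k$-weight \cite[Section~2.7]{JK}.

\begin{lem} \label{lem:small}
If $\nu$ has a witness, then there is $m_0\equiv m$ with $m_0<3N+5k$ such that $G(k,m_0+ik)\cdot p_{\nu}$ is not signed multiplicity free for any $i\ge0$.
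\end{lem}

\begin{proof}
The operator $\HH=\exp(\sum_{i\ge1}p_{ik}/i)$ acts on each runner separately, by Pieri's rule. Hence $\Gamma=\pm\psi^*_y\HH v_{\ZZ_{<k}}$ for every $y\ge0$ with $y\equiv\rho$. Since $[p_d,\psi_y^*]=-\psi^*_{y-d}$,
\[
F_{\nu}=\pm\sum_{S\subseteq\nu}(-1)^{\#S}\psi^*_{y-|S|}\,\HH\,p_{\nu\setminus S}\,v_{\ZZ_{<k}}.
\]
Order the wedge factors runner by runner, and take $y$ large. Let $A$ occur in $p_{\nu\setminus S}v_{\ZZ_{<k}}$, with $k$-quotient $(\alpha^j)$, and put $\sigma\equiv\rho-|S|$. It contributes to an abacus of profile $\pi(A)-\delta_{\sigma}$ and $k$-quotient $(\beta^j)$ exactly when
\[
\beta^j_1\ge\alpha^j_1\ge\beta^j_2\ge\alpha^j_2\ge\cdots\quad(j\ne\sigma),\qquad \alpha^{\sigma}_1\ge\beta^{\sigma}_1\ge\alpha^{\sigma}_2\ge\beta^{\sigma}_2\ge\cdots.
\]
The contribution depends only on $S$ and $A$.

Start from the witness, and fix its profile and all parts $\beta^j_i$ with $i\ge2$. Let $u$ be the sum of these parts. The coefficient is then a function $\phi(z)$ of the nonnegative integers $z_j=\beta^j_1-\beta^j_2$. Let $w$ be the largest $k$-weight of an $A$ that contributes to $\phi$, and put $d=w+1-u$. On runner $\sigma$, write the condition on $\beta_1^{\sigma}$ as $\chi(\beta_1^{\sigma}\ge\alpha_2^{\sigma})-\chi(\beta_1^{\sigma}\ge\alpha_1^{\sigma}+1)$. The inequalities give $\alpha^j_1-\beta^j_2\le|\alpha^j|-\sum_{i\ge2}\beta^j_i$ for every $j$. Hence $\phi$ is a linear combination of functions $\chi(z\ge t)$ with $t\ge 0$ and $\sum_jt_j\le d$, where vectors are compared coordinatewise.

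Let $j_0$ be the runner of a far bead of the witness. The function $\phi$ does not depend on $z_{j_0}$ once $z_{j_0}\ge d$. Setting $z_{j_0}=d$, we see that $\phi^3-\phi$ is a nonzero function of the other variables. It is a combination of functions $\chi(z\ge t)$ with $\sum_jt_j\le3d$, and it is nonzero at a minimal $t$ that has a nonzero coefficient. So $|\phi(z)|\ge2$ for some $z$ with $z_{j_0}=d$ and $\sum_jz_j\le4d$. The corresponding abacus $B$ has $k$-weight at most $2u+4d\le4w+4$.

Take a contributing $A$ of $k$-weight $w$. Its core has size $e\le N-kw$. The core of $B$ is obtained from it by deleting the largest bead $x$ of one runner. Since $x+k$ is a gap and the charge is $k$, we have $x\ge-e$. So the core of $B$ has size $e-x+k-1\le2e+k-1$. Therefore
\[
|B|\le 2(N-kw)+k-1+k(4w+4)\le 4N+5k-1.
\]
Put $m_0=|B|-N$. Increasing $z_{j_0}$ by $i$ adds $ik$ to the size and preserves $\phi$.
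\end{proof}

\noindent
\emph{Proof of Theorem \ref{thm:main-3}.}
(i) If the triple is not tame, then Sections 2 and 3 provide a witness. Take $m_0$ as in Lemma \ref{lem:small}. From $m\ge3N+4k$ and $m\equiv m_0$ we get $m\ge m_0$, so the product is not signed multiplicity free. The converse holds by definition.

(ii) When $k\mid n$, the operator $p_n$ keeps each bead on its runner. An abacus of $p_n\Gamma$ with a hole arises in only one way. One without holes has a nonnegative bead $x_j$ on each runner $j\ne\rho$, and its coefficient is $\pm\#\{j:x_j\ge n\}$. Its size is $m+n$ exactly when $\sum_j\lfloor x_j/k\rfloor=\lfloor m/k\rfloor+n/k$. Under this condition the largest possible count is $\min\{k-1,1+\lfloor m/n\rfloor\}$.
\qed

\medskip
\noindent
\emph{Proof of Corollary \ref{cor}.}
For $\ell\ge2$ the set $R(\nu)$ is nonempty, and (E1)--(E5) allow at most two residues of $m$ for given $k$ and $\nu$. The first claim follows from Theorems \ref{thm:main-1} and \ref{thm:main-2}. If $\ell\ge3$ and the triple is tame, then $k/2\ge\|\nu_1\|\ge N_1+1\ge2^{\ell-1}$. Conversely, let $k\ge2^{\ell}$ and $\nu=(2^{\ell-1},\dots,2,1)$, which is $k$-strongly decreasing. An element of $R(\nu)$ has the form $|S|-1-u$, where $2\nu_i$ divides $|S|$ and $0<u<2\nu_i$, so it differs from $-1$. As $R(\nu)\subseteq[-N,N-1]$ and $N<k$, the class $m\equiv-1$ is tame.
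\qed

\section{Concluding remarks} \label{sec:remarks}

For $k=2$ we have $G(2,m)=\omega h_m$, and
\[
h_mp_{\nu}=\sum_{S\subseteq\nu}\psi_{m-1+|S|}\,p_{\nu\setminus S}\,v_{\ZZ_{<-1}}.
\]
If $m\ge N$, then the added bead is the largest one, so the coefficients are those of $\prod_i(p_{\nu_i}+1)$. Up to signs and conjugation, these are the coefficients of $\prod_i(p_{\nu_i}-1)$. By Olsson's argument and the proof of Lemma \ref{lem:sd}, for $m\ge|\nu|$ the products $h_mp_{\nu}$ and $G(2,m)\cdot p_{\nu}$ are signed multiplicity free if and only if $\nu$ is strongly decreasing.

The threshold in Theorem \ref{thm:main-3}(i) must grow linearly in both $|\nu|$ and $k$. For $|\nu|$ this follows from part (ii). For $k\ge6$, the triple $(k,k-3,(2,1))$ is not tame, although $G(k,k-3)\cdot p_2p_1=h_{k-3}p_2p_1$ is signed multiplicity free. We do not claim that the constants $3$ and $4$ are best possible.

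For given $k\ge3$ and $\nu$ with at least two parts, our results leave finitely many products undecided, namely those with $m<3|\nu|+4k$ in classes that are not tame. The answer in this range is different. Already at $m=0$ it is Morotti's list \cite{Morotti}, which contains partitions such as $(5,3,2,1)$ that are not strongly decreasing. A classification joining her theorem to the present one remains open.

\begin{thebibliography}{99}

\bibitem{CCEFY} Y.-J. Cheng, M.-C. Chou, S.-P. Eu, T.-S. Fu, J.-C. Yao, On signed multiplicities of Schur expansions surrounding Petrie symmetric functions, Proc. Amer. Math. Soc. 151 (2023), 1839--1854.

\bibitem{DW} S. Doty, G. Walker, Modular symmetric functions and irreducible modular representations of general linear groups, J. Pure Appl. Algebra 82 (1992), 1--26.

\bibitem{FM} H. Fu, Z. Mei, Truncated homogeneous symmetric functions, Linear Multilinear Algebra 70 (2022), 438--448.

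\bibitem{Grinberg} D. Grinberg, Petrie symmetric functions, {\tt arXiv:2004.11194}.

\bibitem{JK} G. James, A. Kerber, The Representation Theory of the Symmetric Group, Addison-Wesley, Reading, MA, 1981.

\bibitem{JJL} E.Y. Jin, N. Jing, N. Liu, On a Pieri-like rule for the Petrie symmetric functions, {\tt arXiv:2406.00581}.

\bibitem{JL1} N. Jing, N. Liu, A skew Murnaghan--Nakayama rule for Hopf dual pairs, {\tt arXiv:2606.15138}.

\bibitem{JL2} N. Jing, N. Liu, Modular Schur functions and Macdonald characters, {\tt arXiv:2611.31879}.

\bibitem{Mac} I.G. Macdonald, Symmetric Functions and Hall Polynomials, second ed., Oxford University Press, New York, 1995.

\bibitem{MJD} T. Miwa, M. Jimbo, E. Date, Solitons: Differential Equations, Symmetries and Infinite Dimensional Algebras, Cambridge University Press, Cambridge, 2000.

\bibitem{Morotti} L. Morotti, Sign conjugacy classes of the symmetric groups, Electron. J. Combin. 22(3) (2015), P3.12.

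\bibitem{Olsson} J.B. Olsson, Sign conjugacy classes in symmetric groups, J. Algebra 322 (2009), 2793--2800.

\bibitem{WEKS} S. Wu, S.-P. Eu, K.-H. Ku, Y.-S. Shih, Combinatorial proofs of Petrie Pieri rule and Plethystic Pieri rule, {\tt arXiv:2509.16872}.

\end{thebibliography}
\end{document}
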